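# A direct proof of the classification of symmetric spaces with dissecting involutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neeb and Ólafsson proved that an irreducible symmetric space with a dissecting involutive automorphism is, up to coverings, a component of a quadric, and that the involution is a coordinate reflection. Their proof reduces in several stages to the Riemannian case and then uses the classification of real simple Lie algebras. We give a short proof that constructs the isomorphism with an orthogonal Lie algebra explicitly. Its algebraic part uses only linear algebra, the Jacobi identity and Cartan's solvability criterion. It treats all signatures at once and works over every field of characteristic zero.

## 1. Introduction

### The theorem

Let $k$ be a field of characteristic zero; the reader may take $k=\mathbb R$. All vector spaces are finite-dimensional.

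A *dissecting triple* $(\mathfrak g,\tau,\sigma)$ is a Lie algebra over $k$ with two commuting involutive automorphisms whose $(-1)$-eigenspaces satisfy
$$\dim(\mathfrak g^{-\tau}\cap\mathfrak g^{-\sigma})=1 .$$
The pair $(\mathfrak g,\tau)$, and also the triple, is *irreducible* if $\mathfrak g^{-\tau}\neq0$ and the only $\tau$-invariant ideals are $0$ and $\mathfrak g$.

For an anisotropic vector $v$ in a space with a symmetric bilinear form, $r_v$ denotes the reflection that negates $v$ and fixes $v^\perp$ pointwise.

**Theorem A.** *Let $(\mathfrak g,\tau,\sigma)$ be an irreducible dissecting triple. Then there are a space $V$ with a nondegenerate symmetric bilinear form, orthogonal anisotropic vectors $e,x\in V$, and an isomorphism $\mathfrak g\to\mathfrak{so}(V)$ that carries $\tau$ and $\sigma$ to conjugation by $r_e$ and $r_x$, respectively.*

For the global form we use the setting of [NÓ]. A connected symmetric space is written $M=G/H$. Here $G$ is a connected Lie group acting faithfully, $\tau$ is an involutive automorphism of $G$, and $H$ is an open subgroup of $G^\tau$. The point symmetries are
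$$s_{gH}(yH)=g\,\tau(g^{-1}y)H .$$
The space is *irreducible* if $(\mathfrak g,\tau)$ is. A *morphism* is a smooth map $f$ with $f\circ s_m=s_{f(m)}\circ f$ for all $m$. An involution of $M$ is *dissecting* if the complement of its fixed point set has more than one component.

The model spaces are the quadrics
$$Q^{p,q}=\{v\in\mathbb R^{p+q}: v_1^2+\dots+v_p^2-v_{p+1}^2-\dots-v_{p+q}^2=1\},\qquad s_v=-r_v .$$

**Theorem B.** *Let $M=G/H$ be a connected irreducible symmetric space with a dissecting involutive automorphism $\sigma_M$. Up to coverings, $(M,\sigma_M)$ is $(Q_0,r)$, where $Q_0$ is a component of some $Q^{p,q}$ and $r$ changes the sign of the first or of the last coordinate.*

*Precisely, there are a simply connected symmetric space $\widetilde M$ with an involutive automorphism $\tilde\sigma$, and covering morphisms $M\leftarrow\widetilde M\to Q_0$ that carry $\tilde\sigma$ to $\sigma_M$ and to $r$. Moreover $(\mathfrak g,\mathfrak h)\cong(\mathfrak{so}_{p,q},\mathfrak{so}_{p-1,q})$. The group $\mathrm{SO}_{p,q}(\mathbb R)_0$ is transitive on $Q_0$, and the identity component of a stabilizer is isomorphic to $\mathrm{SO}_{p-1,q}(\mathbb R)_0$.*

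The statement in [NÓ] also lists the stabilizer $\mathrm{SO}_{p,q-1}(\mathbb R)_0$. This belongs to a base point of square $-1$. Changing the sign of the form, which exchanges $p$ and $q$, gives the normalization above.

### Previous work

Theorem B, and Theorem A for $k=\mathbb R$, are due to Neeb and Ólafsson [NÓ, Theorems 1.1 and 4.11 of the arXiv version]. Theirs is the only proof of the full statement that I know. It has four stages.

1. Non-simple and complex simple algebras are treated separately. This uses Cartan duality, a structure theorem on reducible isotropy modules, and low-dimensional isomorphisms.
2. A Cartan involution commuting with $\tau$ and $\sigma$ reduces the remaining cases to Riemannian ones.
3. In the Riemannian case the restricted root system is shown to be of type $A_1$. The algebra is then read off from the classification of real simple Lie algebras.
4. The original real form is recovered by classifying a third commuting involution of $\mathfrak{so}_{n+1}(\mathbb R)$.

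The Riemannian case also follows from an older theorem: an irreducible Riemannian symmetric space with a totally geodesic hypersurface has constant curvature. According to [BO], this was first proved by Iwahori [I] and reproved by Onishchik; see also Chen and Nagano [CN]. Berndt and Olmos [BO] deduce it from their bound of the rank by the index and Wolf's classification in rank one. Extensions to Riemannian homogeneous spaces are in [T] and [N]. Quoting one of these results would replace stage 3, but would still leave the passage to and from the Riemannian case.

### What is new

The contribution is the proof in Section 2, which needs none of the four stages. It uses no classification, Cartan involution, duality, root system or diagonalization. Its only case distinction sets aside the one-dimensional algebra. As a by-product, Theorem A holds over every field of characteristic zero.

The key is one identity. If $x$ spans $\mathfrak g^{-\tau}\cap\mathfrak g^{-\sigma}$, then for $u,v\in\mathfrak g^{-\tau}\cap\mathfrak g^{\sigma}$ the bracket $[u,v]$ acts on $\mathfrak g^{-\tau}$ as $u\wedge(\operatorname{ad}x)^2v$. Since $[v,v]=0$, every such $v$ is an eigenvector of $(\operatorname{ad}x)^2$. This forces constant curvature, whatever the signature.

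As in [NÓ], we start from the joint eigenspaces of $\tau$ and $\sigma$. The ideal in Step 1 and the model of constant curvature in Step 4 are classical. Section 3 is the standard passage between Lie algebras and spaces, written out so that no result of [NÓ] is used.

## 2. Proof of Theorem A

For a space $V$ with a nondegenerate symmetric bilinear form, identify $\Lambda^2V$ with $\mathfrak{so}(V)$ by
$$(a\wedge b)c=\langle b,c\rangle a-\langle a,c\rangle b .$$
We use two formulas. The first is immediate from the definition, and the second is a special case of the first:
$$[A,\,a\wedge b]=Aa\wedge b+a\wedge Ab\qquad(A\in\mathfrak{so}(V)),\tag{1}$$
$$[a\wedge z,\,b\wedge z]=-\langle z,z\rangle\,a\wedge b\qquad(a,b\perp z).\tag{2}$$

**Set-up.** Let $x$ span $\mathfrak g^{-\tau}\cap\mathfrak g^{-\sigma}$. If $\mathfrak g$ is abelian, then $kx$ is a $\tau$-invariant ideal. Hence $\mathfrak g=kx$ and $\tau=\sigma=-1$, and the theorem holds with $V=k^2$ and its standard orthonormal basis.

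Otherwise irreducibility gives $[\mathfrak g,\mathfrak g]=\mathfrak g$. Cartan's criterion says that in characteristic zero a Lie algebra with zero Killing form is solvable [B, Ch. I, §5.4]. So the Killing form of $\mathfrak g$ is nonzero. Its kernel is a $\tau$-invariant ideal, so the form is nondegenerate.

Automorphisms preserve the Killing form. The four joint eigenspaces of $\tau$ and $\sigma$ are therefore mutually orthogonal, and each is nondegenerate. In particular $x$ is anisotropic. Let $\langle\cdot,\cdot\rangle$ be the multiple of the Killing form with $\langle x,x\rangle=1$. Put
$$\mathfrak h=\mathfrak g^{\tau},\qquad \mathfrak q=\mathfrak g^{-\tau},\qquad U=\mathfrak q\cap\mathfrak g^{\sigma},\qquad W=\mathfrak h\cap\mathfrak g^{-\sigma}.$$
Then $\mathfrak q=kx\oplus U$ is an orthogonal sum. Multiplying eigenvalues gives
$$[W,x]\subseteq U,\qquad [x,U]\subseteq W,\qquad [W,U]\subseteq kx .$$
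Let $\rho:\mathfrak h\to\mathfrak{so}(\mathfrak q)$ be the representation $\rho(h)a=[h,a]$.

**Step 1: $[W,x]=U$.**

Put $\mathfrak m=\mathfrak g^{-\sigma}=kx\oplus W$. The subspace $\mathfrak m+[\mathfrak m,\mathfrak m]$ is stable under $\operatorname{ad}\mathfrak g^\sigma$ because $\mathfrak m$ is. It is stable under $\operatorname{ad}\mathfrak m$ because $[\mathfrak m,[\mathfrak m,\mathfrak m]]\subseteq\mathfrak m$. So it is an ideal. It is nonzero and $\tau$-invariant, hence
$$\mathfrak g=kx+[W,x]+W+[W,W].$$
The last two summands lie in $\mathfrak h$, and the first two lie in $\mathfrak q$. Thus $\mathfrak q=kx+[W,x]$, which proves the claim.

**Step 2: $\rho(w)=[w,x]\wedge x$ for $w\in W$.**

Both sides send $x$ to $[w,x]$. For $v\in U$ we have $[w,v]\in kx$, so
$$[w,v]=\langle[w,v],x\rangle\,x=-\langle [w,x],v\rangle\,x=([w,x]\wedge x)\,v .$$

**Step 3: there is a scalar $\lambda\neq0$ such that**
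$$\rho([a,b])=\lambda\,a\wedge b\qquad\text{for all }a,b\in\mathfrak q.\tag{3}$$

Define $S:U\to U$ by $Sv=[x,[x,v]]$, and let $u,v\in U$. Step 2, applied to $[x,v]\in W$, gives
$$\rho([x,v])=x\wedge Sv.\tag{4}$$
By Step 1, $u=[w,x]$ for some $w\in W$. Since $[w,v]\in kx$ commutes with $x$, the Jacobi identity gives $[u,v]=[w,[x,v]]$. Apply $\rho$ and use Step 2, (4) and (2):
$$\rho([u,v])=[u\wedge x,\;x\wedge Sv]=u\wedge Sv.\tag{5}$$

Taking $u=v$ gives $v\wedge Sv=0$. So every nonzero vector of $U$ is an eigenvector of $S$, and $S$ is a scalar $\lambda$. Both sides of (3) are bilinear and alternating, so (3) follows from (4) and (5).

If $\lambda$ were $0$, then $(\operatorname{ad}x)^2$ would vanish on $\mathfrak q$. Since $[x,\mathfrak h]\subseteq\mathfrak q$, we would get $(\operatorname{ad}x)^3=0$, and hence $\operatorname{tr}\big((\operatorname{ad}x)^2\big)=0$. This is impossible because $x$ is anisotropic.

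**Step 4: the isomorphism.**

Let $V=\mathfrak q\oplus ke$, with $e\perp\mathfrak q$ and $\langle e,e\rangle=-\lambda$. Extend each $\rho(h)$ to $V$ by $\rho(h)e=0$, and define
$$\varphi:\mathfrak g\to\mathfrak{so}(V),\qquad \varphi(h+a)=\rho(h)+a\wedge e\qquad(h\in\mathfrak h,\ a\in\mathfrak q).$$
This is a homomorphism, because $\rho$ is one and (1), (2), (3) give
$$[\rho(h),\,a\wedge e]=[h,a]\wedge e,\qquad [a\wedge e,\,b\wedge e]=\lambda\,a\wedge b=\rho([a,b]).$$
Its image contains $a\wedge e$ and $a\wedge b$ for all $a,b\in\mathfrak q$, so it is surjective.

Conjugation by $r_e$ fixes $\rho(h)$ and negates $a\wedge e$. The reflection $r_x$ fixes $e$ and agrees with $\sigma$ on $\mathfrak q$, so conjugation by $r_x$ sends $\rho(h)$ to $\rho(\sigma h)$ and $a\wedge e$ to $\sigma a\wedge e$. Thus $\varphi$ carries $\tau$ and $\sigma$ to conjugation by $r_e$ and $r_x$.

In particular $\ker\varphi$ is a $\tau$-invariant ideal. It does not contain $x$, so it is zero. ∎

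## 3. Proof of Theorem B

**From the space to a triple.** A smooth involution is linear in suitable coordinates near each fixed point. So the fixed set of $\sigma_M$ is a closed submanifold, possibly with components of different dimensions. No component is open, since $M$ is connected and $\sigma_M\ne\mathrm{id}$. A closed submanifold of codimension at least two everywhere cannot disconnect $M$. Hence some component is a hypersurface. Choose the base point $o$ on it. This replaces $H$ and $\tau$ by conjugates and preserves irreducibility.

As in Step 1, $\mathfrak q+[\mathfrak q,\mathfrak q]$ is a nonzero $\tau$-invariant ideal, so $\mathfrak q$ generates $\mathfrak g$. We have $s_{gH}s_o=g\tau(g)^{-1}\in G$, and this equals $\exp 2a$ when $g=\exp a$ with $a\in\mathfrak q$. Hence $G$ is the group generated by the products $s_ms_{m'}$, and so $\sigma_M$ normalizes $G$.

The automorphism $\sigma(g)=\sigma_M\, g\,\sigma_M$ of $G$ has closed graph, so it is smooth. It commutes with $\tau$, because $\tau(g)=s_ogs_o$ and $\sigma_M$ commutes with $s_o$. Under the identification $T_oM\cong\mathfrak q$, the differential of $\sigma_M$ is $\sigma|_{\mathfrak q}$. Its $(-1)$-eigenspace is a line, by the choice of $o$. Thus $(\mathfrak g,\tau,\sigma)$ is an irreducible dissecting triple.

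**From the triple to the quadric.** Identify $\mathfrak g$ with $\mathfrak{so}(V)$ by Theorem A, so that $\mathfrak h=\mathfrak{so}(e^\perp)$. Rescale the form on $V$ to make $\langle e,e\rangle=1$. This changes neither $\mathfrak{so}(V)$ nor the reflections. Let $(p,q)$ be the signature.

Choose an orthonormal basis that contains $e$ and a multiple of $x$, with the positive vectors listed first. Put the multiple of $x$ first if it is positive and last if it is negative. Then $\{v:\langle v,v\rangle=1\}=Q^{p,q}$, and $r:=r_x$ changes the sign of the first or of the last coordinate.

The orbits of $\mathrm{SO}(V)_0$ in $Q^{p,q}$ are open, since $(a\wedge v)v=a$ for $v\in Q^{p,q}$ and $a\perp v$. So the orbit of $e$ is a component $Q_0$. The stabilizer of $e$ has identity component $\mathrm{SO}(e^\perp)_0\cong\mathrm{SO}_{p-1,q}(\mathbb R)_0$.

Let $\widetilde G$ be the simply connected group with Lie algebra $\mathfrak g$. Lift $\tau$ and $\sigma$ to it, and let $\widetilde H$ be the identity component of $\widetilde G^\tau$. Then $\widetilde M=\widetilde G/\widetilde H$ is a simply connected symmetric space with the involutive automorphism $\tilde\sigma(g\widetilde H)=\sigma(g)\widetilde H$.

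The group $\widetilde G$ acts transitively on $M$ and on $Q_0$, and the stabilizers of $o$ and $e$ both have identity component $\widetilde H$. Hence the maps $g\widetilde H\mapsto go$ and $g\widetilde H\mapsto ge$ are coverings. For $g\in\widetilde G$ we have
$$\tau(g)o=s_o(go),\qquad \tau(g)e=r_e\,g\,r_ee=s_e(ge),$$
$$\sigma(g)o=\sigma_M(go),\qquad \sigma(g)e=r_x\,g\,r_xe=r(ge).$$
By the first line, both coverings respect the symmetry at the base point. By equivariance they respect all symmetries. By the second line, they carry $\tilde\sigma$ to $\sigma_M$ and to $r$. ∎

The Riemannian statement of [NÓ] follows.

**Corollary.** *In Theorem B, suppose that $M$ is simply connected, has dimension $n$, and carries a $G$-invariant Riemannian metric. Then, up to scale, $M$ is $\mathbb S^n$ or $\mathbb H^n$, and $\sigma_M$ is the reflection in $\mathbb S^{n-1}$ or $\mathbb H^{n-1}$.*

*Proof.* If $n=1$, then $M=\mathbb R=\mathbb H^1$ and $\sigma_M$ is the reflection in a point. Let $n\geq2$. The algebra $\mathfrak h=\mathfrak{so}(e^\perp)$ preserves a positive definite form on $T_oM\cong e^\perp$, so its elements have no nonzero real eigenvalues. If $e^\perp$ were indefinite, it would contain null vectors $a,b$ with $\langle a,b\rangle=1$, and then $(a\wedge b)a=a$. So $e^\perp$ is definite, and $Q_0$ is $\mathbb S^n$ or $\mathbb H^n$.

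Both are simply connected, so $M\cong Q_0$, and the fixed set is $Q_0\cap x^\perp$. The metric at $o$ is $\mathrm{SO}(n)$-invariant, so it is a multiple of the standard one. ∎

## 4. All the models occur

For completeness we check the converse. Let $e,x\in V$ be orthogonal and anisotropic, and let $\tau,\sigma$ be conjugation by $r_e,r_x$ on $\mathfrak{so}(V)=\Lambda^2V$. The joint $(-1)$-eigenspace is the line spanned by $x\wedge e$, so the triple is dissecting.

To see that it is irreducible, put $E=e^\perp$, so that $\mathfrak h=\mathfrak{so}(E)$ and $\mathfrak q=E\wedge e$. A nonzero $\tau$-invariant ideal $\mathfrak j$ meets $\mathfrak h$ or $\mathfrak q$ nontrivially. Since $[A,b\wedge e]=Ab\wedge e$ for $A\in\mathfrak h$, in either case $\mathfrak j$ contains $a\wedge e$ for some nonzero $a\in E$. Choose $c\in E$ with $\langle a,c\rangle=1$. For each $b\in E$, the ideal contains $a\wedge b$ by (2). It therefore contains
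$$[a\wedge b,\,c\wedge e]=\langle b,c\rangle\,a\wedge e-b\wedge e ,$$
and so it contains $b\wedge e$. Thus $\mathfrak q\subseteq\mathfrak j$, and (2) gives $\mathfrak j=\mathfrak{so}(V)$.

Finally, let $k=\mathbb R$ and $\langle e,e\rangle=1$, and let $Q_0$ be the component of the quadric through $e$. The reflection $r_x$ fixes $e$, so it preserves $Q_0$. The function $\langle x,\cdot\rangle$ vanishes exactly at the fixed points of $r_x$. It takes both signs on $Q_0$, because $x$ is anisotropic and tangent to $Q_0$ at $e$. Hence $r_x$ is dissecting on $Q_0$.

## References

[B] N. Bourbaki, *Lie Groups and Lie Algebras, Chapters 1–3*, Springer, 1989.

[BO] J. Berndt and C. Olmos, On the index of symmetric spaces, *J. Reine Angew. Math.* 737 (2018), 33–48. arXiv:1401.3585.

[CN] B.-Y. Chen and T. Nagano, Totally geodesic submanifolds of symmetric spaces, II, *Duke Math. J.* 45 (1978), 405–425.

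[I] N. Iwahori, On discrete reflection groups on symmetric Riemannian manifolds, *Proc. U.S.–Japan Seminar in Differential Geometry (Kyoto, 1965)*, Nippon Hyoronsha, Tokyo, 1966, 57–62.

[N] Y. Nikolayevsky, Totally geodesic hypersurfaces of homogeneous spaces, arXiv:1210.5015.

[NÓ] K.-H. Neeb and G. Ólafsson, Symmetric spaces with dissecting involutions, *Transformation Groups* (published online 2020), doi:10.1007/s00031-020-09595-z. arXiv:1907.07740.

[T] K. Tsukada, Totally geodesic hypersurfaces of naturally reductive homogeneous spaces, *Osaka J. Math.* 33 (1996), 697–707.
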